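\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tw}{\mathrm{tw}}
\title{Whitney towers, cone points \\ and clasper concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant, Schneiderman and Teichner proved that a link bounds a Whitney tower in the $4$--ball exactly when it arises from the unlink by concordances and clasper surgeries with the same trees. We give a short proof in which both implications rest on one reversible local move, trading a Whitney disk for a trivalent vertex of a clasper. It needs neither gropes nor split Whitney towers, and it treats framed and twisted trees together.

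The unlink plays no role in the argument. Consequently two arbitrary links are $C_k$-concordant precisely when they cobound a Whitney tower concordance of degree~$k$, which answers a question of the same authors.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{clasper concordance} $\cC$ from a link $L_0\subset S^3$ to a link $L_1$ is a finite sequence of concordances and surgeries on simple or twisted tree claspers that turns $L_0$ into $L_1$ (Section~\ref{sec:claspers}). A \emph{Whitney tower concordance} $\cW$ consists of immersed annuli in $S^3\times[0,1]$ from $L_0$ to $L_1$, together with layers of Whitney disks (Section~\ref{sec:towers}). Each has an \emph{intersection forest}. The forest $t(\cC)$ lists the trees of the claspers, and $t(\cW)$ lists the trees of the unpaired intersections and twisted Whitney disks.

\begin{introthm}\label{thm:main}
Let $L_0,L_1\subset S^3$ be links and let $F$ be a forest. The following are equivalent:
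\begin{enumerate}
\item There is a Whitney tower concordance $\cW$ from $L_0$ to $L_1$ with $t(\cW)=F$.
\item There is a clasper concordance $\cC$ from $L_0$ to $L_1$ with $t(\cC)=F$.
\item There is such a $\cC$ consisting of a concordance, one surgery on a collection of disjoint claspers, and a second concordance.
\end{enumerate}
\end{introthm}

Taking $L_0$ to be the unlink gives the main theorem of Conant, Schneiderman and Teichner \cite[Thm.~1]{CST}, including its precise forms \cite[Thms.~5.1 and 5.3]{CST}:

\begin{introcor}\label{cor:unlink}
A link $L$ bounds a Whitney tower in $B^4$ with intersection forest $F$ if and only if some clasper concordance from the unlink to $L$ has intersection forest $F$.
\end{introcor}

In \cite{CST} the two directions have separate proofs. Given a tower, one first splits all of it \cite[Lem.~2.18]{CST12}, then shows that neighborhoods of its framed and twisted trees are bounded by iterated Bing-doubles, and then realizes these links by claspers. The converse passes from claspers to capped grope cobordisms \cite{CT}, from these to grope concordances \cite{CST07}, and from these to Whitney towers \cite{S}.

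Here we let the surfaces in a tower have \emph{cone points}, each modeled on a clasper. Unpaired intersections and twistings are the cone points of claspers with a single edge. A Whitney disk containing one cone point can be absorbed into that point, and the clasper gains a trivalent vertex. Repeating this move removes all Whitney disks, and repeating its inverse restores a Whitney tower. With no Whitney disks left, a cone point is just a clasper surgery seen in four dimensions. Apart from general position and tubular neighborhoods, we use only the handle slide underlying clasper surgery and the ordering of critical points on a surface.

Several ingredients have precedents. Bing-doubling along trees is due to Cochran \cite{Co}. Its relation to claspers is due to Habiro \cite[Sec.~7]{H}, and its relation to Whitney disks appears in \cite{CST12,CST}; we prove the single step of each that we need. Cutting a Whitney disk by finger moves comes from Schneiderman and Teichner \cite{ST}, and cone points entered concordance with Fox and Milnor \cite{FM}. The link of a clasper is essentially a link model of Taniyama and Yasuhara \cite{TY}. The reordering of bands in section~\ref{subsec:cone-to-clasper} is the one used in \cite[Thm.~5.1]{CST} and, for double points, by Owens and Strle \cite[Prop.~2.1]{OS}. For Borromean triple points and $\Delta$-moves, compare \cite{Mo}. What we add is the induction through towers with cone points, and the removal of a cone point by a copy of its own clasper, which works for any $L_0$.

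Following Meilhan and Yasuhara \cite{MY}, two links are called \emph{$C_k$-concordant} if they are joined by a clasper concordance using only simple claspers of degree at least $k$.

\begin{introcor}\label{cor:degree}
For every $k\geq 1$, two links are $C_k$-concordant if and only if they cobound a Whitney tower concordance of degree $k$.
\end{introcor}

The ``if'' direction is posed as an open problem after \cite[Cor.~2]{CST}.

Manifolds are oriented and, away from cone points, smooth. Corners are rounded without comment. We orient $S^3\times[0,1]$ as a collar of $S^3\times 1=\partial B^4$, and a surface from $L_0$ to $L_1$ has boundary $(L_1\times 1)\cup-(L_0\times 0)$.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trees}\label{sec:trees}

This section and the next two recall the definitions of \cite{CST}.

\emph{Trees} are finite and unitrivalent, with a cyclic order at each trivalent vertex. The \emph{order} of a tree counts its trivalent vertices, and its \emph{degree} is its order plus one. A \emph{rooted tree} has one unlabeled univalent vertex, the root. Its other univalent vertices are labeled from the set $\{1,\dots,m\}$ indexing the link components.

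Joining the roots of $I$ and $J$ to a new rooted edge gives the rooted tree $(I,J)$. Fusing their rooted edges into a single edge gives the \emph{framed tree} $\langle I,J\rangle$. Marking the root of $J$ with the symbol $\tw$ gives the \emph{twisted tree} $J^\tw$.

A \emph{forest} is a finite multiset of terms $\pm\langle I,J\rangle$ and $\omega\cdot J^\tw$, where $\omega$ is a nonzero integer and $J^\tw$ has positive order. No relations are imposed on forests.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Whitney towers}\label{sec:towers}

\subsection{Whitney disks}\label{subsec:w-disks}
Suppose that sheets $A$ and $B$ of surfaces in a $4$--manifold meet in two points of opposite sign. A \emph{Whitney disk} $W$ pairing these points is a generically immersed disk whose boundary runs from one to the other in $A$ and returns in $B$. The normal field along $\partial W$ that is tangent to $A$ on the first arc and normal to $B$ on the second defines the \emph{Whitney framing}. Its relative Euler number is the \emph{twisting} $\omega(W)$. The disk is \emph{framed} if $\omega(W)=0$ and \emph{twisted} otherwise.

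We will use the usual coordinates for the Whitney move \cite[Sec.~1.4]{FQ}. Enlarge $W$ by an outer collar, so that its boundary arcs extend to proper arcs $\alpha\subset A$ and $\beta\subset B$ which cross twice. Remove some open disks from the interior of $W$, and call the resulting planar surface $R$. Suppose that $R$ is embedded, meets the other surfaces only in $\alpha\cup\beta$, and has a normal framing extending the Whitney framing. This framing gives a tubular neighborhood $R\times D^2$ in which the two sheets are
\begin{equation}\label{eq:model}
\Delta_\alpha=\alpha\times[-1,1]\times 0
\qquad\text{and}\qquad
\Delta_\beta=\beta\times 0\times[-1,1].
\end{equation}
Conversely, for sheets of this form, the product framing restricts to the Whitney framing on the boundary of any bigon between $\alpha$ and $\beta$.

\subsection{Whitney towers and their intersection forests}\label{subsec:w-forests}
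A \emph{Whitney tower} $\cW$ is built from generically immersed surfaces $W_1,\dots,W_m$ by adding finitely many Whitney disks in turn, each pairing two previously unpaired intersections among the surfaces and disks already present. As usual, the boundaries of the Whitney disks are disjointly embedded and avoid all other intersection points. If the $W_i$ are disks in $B^4$ bounded by $L$, then $L$ \emph{bounds} $\cW$. If they are annuli in $S^3\times[0,1]$ joining corresponding components of $L_0$ and $L_1$, then $\cW$ is a \emph{Whitney tower concordance}.

The surface $W_i$ is assigned the rooted edge labeled $i$. A Whitney disk $W$ pairing points of $W_I\cap W_J$ is assigned the tree $(I,J)$ and is written $W_{(I,J)}$. The two sheets are ordered by a \emph{corner convention}: the sheet in which $\partial W$ runs from the negative to the positive point either always comes first or always comes second. We choose between these in section~\ref{subsec:bing-claspers}.

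The \emph{intersection forest} $t(\cW)$ has a term $\epsilon_p\cdot\langle I,J\rangle$ for each unpaired point $p\in W_I\cap W_J$ of sign $\epsilon_p$, and a term $\omega(W_J)\cdot J^\tw$ for each twisted Whitney disk $W_J$. Disks and intersections inherit the orders of their trees. A tower has \emph{degree $k$} if its unpaired intersections have order at least $k-1$ and its twisted Whitney disks have order at least $k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Claspers}\label{sec:claspers}

\subsection{Clasper conventions}\label{subsec:clasper-conventions}
A \emph{tree clasper} $\Gamma$ on a link $L$ is an oriented surface in $S^3\setminus L$, assembled in the pattern of a tree from disks (\emph{nodes}), bands (\emph{edges}) and annuli (\emph{leaves}). Surgery on $\Gamma$ is defined as follows \cite[Sec.~2]{H}. Each node is replaced by three $0$-framed leaves forming the Borromean rings, which breaks $\Gamma$ into one-edge claspers. The two leaves of each of these are clasped along its edge, and one does surgery on the resulting framed link. A handle slide and a cancellation give the only clasper move we need \cite[Prop.~2.2]{H}:
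\begin{itemize}
\item[(S)] Suppose that one leaf of a one-edge clasper extends to a disk which misses the rest of that clasper and is pierced by a single strand. Then the surgery preserves the $3$--manifold, and replaces the strand by its framed band sum with the other leaf along the edge.
\end{itemize}

The leaves of our claspers bound disjoint embedded disks, the \emph{caps}, whose interiors miss $\Gamma$. A leaf is \emph{simple} if it is $0$-framed and its cap meets $L$ transversely in one point; the sign of that point is the \emph{sign of the leaf}. A clasper is \emph{simple} if all its leaves are simple. It is \emph{twisted} if all but one are simple, and the remaining leaf has framing $\omega\neq0$ and a cap disjoint from $L$. Only these two kinds occur below. The claspers of a collection are disjoint, caps included.

Labeling each simple leaf by the component through its cap, and the twisted leaf by $\tw$, gives the tree of $\Gamma$. Its coefficient is $\omega$ if $\Gamma$ is twisted. If $\Gamma$ is simple, it is the product of the leaf signs, times a universal sign fixed in section~\ref{subsec:clasper-link}. The \emph{intersection forest} $t(\cC)$ consists of these terms for all claspers in $\cC$. By (S), a twisted clasper of order zero changes only a framing. Such claspers are therefore left out of clasper concordances, but they are allowed in the constructions below.

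\subsection{The link of a clasper}\label{subsec:clasper-link}

\begin{defn}\label{def:link}
Discard $L$ and put a small $0$-framed circle around each simple leaf of $\Gamma$, crossing the cap with the sign of that leaf. Surgery on $\Gamma$ turns these circles into a framed link $\Lambda(\Gamma)\subset S^3$, the \emph{link of $\Gamma$}.
\end{defn}

A clasper and its caps can be shrunk into a standard position, so $\Lambda(\Gamma)$ depends only on the oriented tree, the leaf signs and the twisting. If $\Gamma$ has order zero, then by (S)
\begin{equation}\label{eq:base}
\Lambda(\Gamma)=
\begin{cases}
\text{a $0$-framed Hopf link}&\text{if $\Gamma$ is simple,}\\
\text{the $\omega$-framed unknot}&\text{if $\Gamma$ is twisted.}
\end{cases}
\end{equation}
We fix the universal sign so that in the first case the coefficient of $\Gamma$ is the linking number.

A regular neighborhood $V$ of $\Gamma$ and its caps is a $3$--ball. It meets $L$ in a tangle $\tau$ with one short arc through each simple cap, and surgery replaces $\tau$ by a tangle $\tau^\Gamma$ joining the same pairs of endpoints. In the $3$--sphere $\partial(V\times[0,1])$, the link $\partial(\tau\times[0,1])$ consists of a small circle around each simple leaf of $\Gamma\times1$. Hence
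\begin{equation}\label{eq:double}
(S^3,\Lambda(\Gamma))\;\cong\;(V,\tau^\Gamma)\cup_\partial-(V,\tau).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bing-doubles}\label{sec:bing}

This section shows that one Whitney disk and one node have the same effect on a link.

\subsection{The Bing pattern}
Give $S^1\times D^2$ the coordinates $\theta\in\R/2\pi\Z$ and $z=u+iv$. The \emph{Bing pattern} consists of the boundaries of the two clasped rectangles
\[
\{|\theta|\le 2,\ |u|\le\tfrac12,\ v=0\}
\qquad\text{and}\qquad
\{|\theta-\pi|\le 2,\ u=0,\ |v|\le\tfrac12\},
\]
each framed by its rectangle. Equivalently, it consists of two $0$-framed Borromean rings in the exterior of the third. To \emph{Bing-double} a framed component $K$ of a link is to replace it by this pattern in its framed neighborhood $\nu K=S^1\times D^2$.

An ordering and orientation $(a,b)$ of the pattern has a \emph{sign}: the triple linking number of $a$, $b$ and a positive meridian of the core, in the standard solid torus. The sign changes when $a$ and $b$ are exchanged, and when one of $a$, $b$ or the core is reversed. It determines $(a,b)$ up to isotopy, since the rotation $(\theta,z)\mapsto(\theta+\pi,iz)$ cyclically permutes the four choices of each sign.

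\subsection{Bing-doubles and Whitney disks}\label{subsec:bing-disks}
Let $N$ be a $4$--ball and let $K$ be a framed component of a link $\Lambda\subset\partial N$. In $R=S^1\times[0,1]$, take arcs $\alpha$ and $\beta$ with ends on $S^1\times1$ which cross twice and form a bigon around $S^1\times 0$. Glue $R\times D^2$ to $N$ along $S^1\times0\times D^2=\nu K$, and set
\[
N^+=N\cup(R\times D^2).
\]
The bigon, completed by the cone on $K$, is a Whitney disk with a cone point for the sheets $\Delta_\alpha$ and $\Delta_\beta$ of \eqref{eq:model}. Orient it so that its boundary is parallel to $K$. Orient the sheets arbitrarily, order them by the corner convention, and give their boundaries the framings that extend over the sheets.

\begin{lem}\label{lem:disk}
$N^+$ is a $4$--ball, and the link $(\Lambda\setminus K)\cup\partial\Delta_\alpha\cup\partial\Delta_\beta\subset\partial N^+$ is obtained from $\Lambda$ by Bing-doubling $K$. The sign of the doubling depends only on the corner convention, and changes with it.
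\end{lem}

\begin{proof}
We have added a collar $\nu K\times[0,1]$ to part of $\partial N$, so $N^+$ is a ball. The new part of its boundary is $(R\times\partial D^2)\cup(S^1\times1\times D^2)$. The map
\[
(\theta,s,z)\longmapsto\bigl(\theta,(1-s/2)z\bigr)
\]
identifies this part with $\nu K$ rel boundary, and so identifies $\partial N^+$ with $\partial N$.

We may take $\alpha$ to be the graph of $s=f(\theta)=\frac12+\frac18\theta^2$ over $|\theta|\le2$, and $\beta$ to be its rotation by $\pi$. Then $\partial\Delta_\alpha$ is sent to the boundary of
\[
\{|\theta|\le2,\ |u|\le 1-f(\theta)/2,\ v=0\},
\]
which is the first rectangle, slightly widened. Its framing $\partial/\partial v$ is normal to that rectangle. In the same way $\partial\Delta_\beta$ gives the second rectangle.

Reversing either sheet, or reversing $K$ and hence the Whitney disk, also exchanges the order of the sheets. The two sign changes cancel. Changing the corner convention exchanges the order and nothing else.
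\end{proof}

\subsection{Bing-doubles and claspers}\label{subsec:bing-claspers}
A \emph{fork} in a clasper is a node together with two of its edges and two simple leaves at their ends. The cyclic order at the node orders these leaves. Every clasper of positive order has a fork: choose a leaf, the twisted one if there is one, and take a node farthest from it.

\begin{lem}\label{lem:fork}
Let $\Gamma$ be obtained from $\Gamma^+$ by replacing a fork with one simple leaf $\ell$, whose sign is the product of the two leaf signs of the fork. Then $\Lambda(\Gamma^+)$ is obtained from $\Lambda(\Gamma)$ by Bing-doubling the component $K$ belonging to $\ell$. The sign of the doubling is the same for all forks.
\end{lem}

\begin{proof}
Let $a$ and $b$ be the small circles around the leaves of the fork. Replace its node by three Borromean leaves in a small $3$--ball. This breaks $\Gamma^+$ into two one-edge claspers and a copy of $\Gamma$, whose leaf $\ell$ is one of the three rings. Apply (S) to the one-edge claspers. Since $a$ and $b$ are small unknots, the band sums simply move them onto the other two rings.

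Removing a neighborhood of $\ell$ and its edge from the $3$--ball leaves a solid torus, a copy of the exterior of $\ell$. Its core is a small circle $K$ around $\ell$, and $a\cup b$ is the Bing pattern in it, for the $0$-framing of $K$. The remaining surgery on $\Gamma$ takes place outside this solid torus, which proves the first claim.

All forks look alike except for their leaf signs. Changing one leaf sign reverses both $K$ and one of $a$ and $b$, so it preserves the sign of the doubling.
\end{proof}

From now on we use the corner convention for which the signs in Lemmas~\ref{lem:disk} and~\ref{lem:fork} agree. (The other convention would reverse every trivalent vertex of $t(\cW)$.)

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cone points, Whitney towers and clasper concordance}\label{sec:proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:towers}, \ref{prop:cone-to-clasper} and~\ref{prop:clasper-to-cone} of this section.

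\subsection{Cone towers}\label{subsec:cone-towers}

\begin{defn}\label{def:cone}
A \emph{cone tower} from $L_0$ to $L_1$ consists of annuli and Whitney disks as in a Whitney tower concordance, except inside finitely many disjoint $4$--balls. These \emph{cone balls} lie in the interior of $S^3\times[0,1]$ and miss the boundaries of the Whitney disks. We require:
\begin{enumerate}
\item In each cone ball $N$, the surfaces form the cone on a link in $\partial N$. The cone on each component is a subdisk of one of the surfaces, and orients that component.
\item Outside the cone balls, all intersection points are paired, and each Whitney disk carries a normal framing extending its Whitney framing.
\item Each $N$ comes with a clasper $\Gamma$ and an identification of the link in $\partial N$ with $\Lambda(\Gamma)$. This respects orientations, and it respects the framings of the components lying on Whitney disks.
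\end{enumerate}
The \emph{forest} of a cone tower has one term for each cone ball: take the coefficient and the tree of $\Gamma$, and substitute the rooted tree $J$ for each leaf whose component lies on $W_J$. A \emph{cone concordance} is a cone tower with no Whitney disks.
\end{defn}

Only the isotopy class of the link in $\partial N$ matters, since an isotopy can be absorbed in a collar of $\partial N$.

\medskip\noindent
\textbf{The absorption move.}
Let $W=W_{(I,J)}$ be a Whitney disk in a cone tower. Suppose that $W$ contains no boundary arc of another Whitney disk, and that it meets the cone balls in exactly one subdisk. Let $K\subset\partial N$ be the boundary of that subdisk, and let $\Gamma$ be the clasper of $N$.

By \eqref{eq:model}, the union of $N$ and a neighborhood of $W$ is the ball $N^+$ of section~\ref{subsec:bing-disks}. By Lemmas~\ref{lem:disk} and~\ref{lem:fork}, the tower meets $\partial N^+$ in $\Lambda(\Gamma^+)$, where $\Gamma^+$ has a fork in place of the leaf of $K$. Replace the contents of $N^+$ by the cone on this link. This deletes $W$ and the two points it paired. On the other surfaces it replaces subdisks by subdisks, with the boundary framings required in Definition~\ref{def:cone}. So the result is a cone tower. \emph{Its forest is unchanged}, since one leaf carrying $(I,J)$ has become a fork whose leaves carry $I$ and $J$, and the coefficient is the same.

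The move can be reversed at any cone ball whose clasper $\Gamma^+$ has positive order. Choose a fork, let $\Gamma$ and $K$ be as in Lemma~\ref{lem:fork}, and build $N^+$ on a ball $N$ containing the cone on $\Lambda(\Gamma)$. By the same two lemmas, this model can be substituted for the cone on $\Lambda(\Gamma^+)$. The framings extend over its two sheets, and its Whitney disk receives the product framing.

\subsection{Between Whitney towers and cone concordances}

\begin{prop}\label{prop:towers}
There is a Whitney tower concordance from $L_0$ to $L_1$ with forest $F$ if and only if there is a cone concordance from $L_0$ to $L_1$ with forest $F$.
\end{prop}

\begin{proof}
Start with a Whitney tower concordance. Choose a generic point on each twisted Whitney disk, and extend all Whitney framings over the complement of these points. Put small balls around these points and around the unpaired intersections. The links in their boundaries are $\omega(W)$-framed unknots and $0$-framed Hopf links of linking number $\epsilon_p$. By \eqref{eq:base}, we have a cone tower with the same forest.

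We remove its Whitney disks one at a time. Let $W$ have maximal order. Then $W$ contains no boundary arc of another Whitney disk, so its interior has no intersections outside the cone balls. Suppose that it meets the cone balls in $r\ge 0$ subdisks. Deleting these gives a planar surface $R$ with $r$ holes and coordinates \eqref{eq:model}.

If $r=0$, push $\alpha$ across the bigon and off $\beta$. If $r\geq1$, choose $r-1$ disjoint arcs in the bigon from $\alpha$ to $\beta$ which separate the holes from each other, and push $\alpha$ along them just across $\beta$ (Figure~\ref{fig:arc}). In either case, let $\alpha_t$, $0\le t\le 1$, be this isotopy in $R$ rel endpoints. Move the sheet $\Delta_\alpha$, along with its framing if it has one, to
\[
\bigcup_{u\in[-1,1]}\alpha_{\phi(u)}\times\{u\}\times0,
\]
where $\phi$ is a bump function equal to $1$ near $0$ and to $0$ near $\pm1$. This is a Whitney move, or $r-1$ finger moves. The new sheet meets $\Delta_\beta$ only in the $2r$ points of $\alpha_1\cap\beta$, and it meets no other sheet.

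These points are paired by $r$ disjoint bigons in $W$, each containing one hole. With the orientation and framing inherited from $W$, each bigon is a Whitney disk with the same tree as $W$. Replace $W$ by the bigons, and absorb them one after another. The resulting cone tower has the same forest and one Whitney disk fewer than before. By induction we reach a cone concordance.

Conversely, start with a cone concordance and apply the reverse move until all claspers have order zero. By \eqref{eq:base}, each cone can then be replaced by a transverse double point or by a smooth disk. Each Whitney disk lies in one of the original cone balls, so it passes through at most one cone on an $\omega$-framed unknot. Its twisting is $\omega$ if it does, and zero otherwise. No such cone lies on an annulus, since the twisted trees of $F$ have positive order. Hence we have a Whitney tower concordance with forest $F$.
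\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\draw[thick] (0,0)--(6,0) node[right]{$\beta$};
\draw[thick] plot[domain=0.3:5.7,samples=60] (\x,{1.1-0.2*(\x-3)*(\x-3)});
\node at (3,1.35) {$\alpha$};
\foreach \p in {1.6,3,4.4} \draw[fill=gray!50] (\p,0.32) circle (0.14);
\end{scope}
\draw[->] (7,0.4)--(7.8,0.4);
\begin{scope}[xshift=8cm]
\draw[thick] (0.4,0)--(5.6,0) node[right]{$\beta$};
\draw[thick] plot[domain=0.9:5.1,samples=120] (\x,{0.3+0.6*cos(257.14*(\x-3))});
\node at (3,1.2) {$\alpha_1$};
\foreach \p in {1.6,3,4.4} \draw[fill=gray!50] (\p,0.32) circle (0.14);
\end{scope}
\end{tikzpicture}
\caption{The isotopy of $\alpha$ for $r=3$. The shaded subdisks lie in cone balls.}
\label{fig:arc}
\end{figure}

\subsection{From cone concordance to clasper concordance}\label{subsec:cone-to-clasper}
We use the standard ordering of critical points (see e.g.\ \cite{KSS}). A properly embedded surface in $S^3\times[0,1]$ can be isotoped rel boundary so that, read upward and up to isotopies of links, it consists of births of split unknots, then band moves along disjoint bands, then deaths of split unknots. The band moves may be made in any order.

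\begin{prop}\label{prop:cone-to-clasper}
If there is a cone concordance from $L_0$ to $L_1$ with forest $F$, then $L_0$ is concordant to a link $M$ carrying a collection $\cC$ of claspers such that $t(\cC)=F$ and the surgered link $M^{\cC}$ is concordant to $L_1$.
\end{prop}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_n$ be the claspers of the cone balls. Join each ball to $S^3\times1$ by a thin tube missing the annuli, and delete the balls and tubes. What remains is again $S^3\times[0,1]$. In it, the punctured annuli form an embedded surface $P$ from $L_0$ to the split union
\[
T=L_1\sqcup-\Lambda(\Gamma_1)\sqcup\dots\sqcup-\Lambda(\Gamma_n),
\]
where the minus sign denotes the reversed mirror image. By \eqref{eq:double},
\[
-\Lambda(\Gamma_j)=(V_j,\tau_j)\cup_\partial-(V_j,\tau_j^{\Gamma_j}).
\]
The first half carries the clasper $\Gamma_j$ itself, with its own tree and coefficient. Surgery on it produces the double of $\tau_j^{\Gamma_j}$, which bounds the disjoint disks $\tau_j^{\Gamma_j}\times[0,1]$ in the $4$--ball $V_j\times[0,1]$. So these claspers form a collection $\cC$ on $T$, and $T^{\cC}$ is the split union of $L_1$ and slice links.

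Order the critical points of $P$. Consider the graph whose vertices are the components of $L_0$ and the newly born unknots, and whose edges are the bands. Its components correspond to those of $P$, so each contains exactly one component of $L_0$. Choose a spanning tree in each component, and make these band moves first. Together with the births, they form a concordance from $L_0$ to a link $M$. The rest $Q$ of $P$ is therefore diffeomorphic to $P$. Read downward, $Q$ produces $M$ from $T$ by adding a split unlink $U$ and attaching disjoint bands to $T\sqcup U$.

Each $V_j$ is a regular neighborhood of a tree that meets $T\sqcup U$ only at univalent vertices, and each band is a thin strip along an arc. By general position, an ambient isotopy preserving $T\sqcup U$ moves all the $V_j$ off the bands. Then $\cC$, caps included, is a collection of claspers on $M$. Since $Q$ joins each strand of $\tau_j$ to the component of $M$ on the same annulus, $t(\cC)=F$.

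Attaching the same bands to $T^{\cC}\sqcup U$ gives an embedded surface, diffeomorphic to $Q$, from $M^{\cC}$ to $T^{\cC}$. Capping off the slice links fills in its punctures and yields a concordance from $M^{\cC}$ to $L_1$.
\end{proof}

\subsection{From clasper concordance to cone concordance}

\begin{prop}\label{prop:clasper-to-cone}
If $\cC$ is a clasper concordance from $L_0$ to $L_1$, then there is a cone concordance from $L_0$ to $L_1$ with forest $t(\cC)$.
\end{prop}

\begin{proof}
Cone concordances can be stacked, and a concordance is a cone concordance with empty forest. So it suffices to treat surgery on one clasper $\Gamma$ on a link $L$. Outside the ball $N=V\times[\frac13,\frac23]$, take the surface
\[
\bigl(L\times[0,\tfrac13]\bigr)\;\cup\;\bigl((L\setminus V)\times[\tfrac13,\tfrac23]\bigr)\;\cup\;\bigl(L^\Gamma\times[\tfrac23,1]\bigr).
\]
Abstractly this is $L\times[0,1]$ with one disk removed for each arc of $\tau$. By \eqref{eq:double} it meets $\partial N$ in $\Lambda(\Gamma)$. Fill $N$ with the cone on this link.
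\end{proof}

\subsection{Proofs of the results in the introduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:towers} and~\ref{prop:cone-to-clasper} give $(1)\Rightarrow(3)$. The implication $(3)\Rightarrow(2)$ is trivial. Propositions~\ref{prop:clasper-to-cone} and~\ref{prop:towers} give $(2)\Rightarrow(1)$.
\end{proof}

Turning a tower upside down changes its forest only in signs and vertex orientations. So Theorem~\ref{thm:main} also shows that, up to these, it does not matter in which direction a clasper concordance is read.

\begin{proof}[Proof of Corollary~\ref{cor:unlink}]
Given a tower in $B^4$, join a generic point of each disk $W_i$ to a base point by an arc that otherwise misses the tower. A regular neighborhood of these arcs is a $4$--ball meeting the tower in $m$ standard disks. Deleting it leaves a Whitney tower concordance from the unlink to $L$ with the same forest. Conversely, such a concordance can be capped off by standard disks. Now apply Theorem~\ref{thm:main}.
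\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Given a Whitney tower concordance of degree $k$, delete all Whitney disks of order at least $k$. The remaining Whitney disks are framed, and the intersections that become unpaired have order at least $k-1$. Thus two links cobound a Whitney tower concordance of degree $k$ exactly when they cobound one whose forest consists of framed trees of degree at least $k$. By Theorem~\ref{thm:main}, this holds exactly when they are $C_k$-concordant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
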